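\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{vide}[prop]{}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{prop}

\newcommand{\riso}{\overset{\sim}{\longrightarrow}}
\renewcommand{\sp}{\mathrm{sp}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\ZZ}{\mathfrak{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\tD}{\widetilde{\mathcal{D}}}
\newcommand{\hB}{\widehat{\mathcal{B}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
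\newcommand{\cK}{\mathcal{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Lot}{\otimes^{\mathbb{L}}}
\newcommand{\dagot}{\otimes^{\mathbb{L}\dagger}}
\newcommand{\RG}{\mathbb{R}\underline{\Gamma}^{\dagger}}
\newcommand{\uk}{\underline{k}}
\newcommand{\ul}{\underline{l}}
\newcommand{\Isoc}{\mathrm{Isoc}^{\dagger}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[Isocrystals as arithmetic $\D$-modules]
{Overconvergent isocrystals as arithmetic $\D$-modules.\\
A short proof in the smooth case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F10, 14F30}
\keywords{overconvergent isocrystal, arithmetic $\D$-module,
transfer bimodule, duality}

\begin{abstract}
Let $\PP$ be a separated smooth formal scheme over a complete discrete
valuation ring of mixed characteristic, $X$ a smooth closed subscheme of its
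special fibre, and $T$ a divisor of that fibre which induces a divisor on $X$.
Caro embedded the isocrystals on $X\setminus T$ overconvergent along $T\cap X$
into the coherent $\D^\dagger_\PP({}^\dagger T)_\Q$-modules supported on $X$,
and determined the image. We give a short proof of this theorem. Following
Arabia and Mebkhout, we regard a transfer bimodule as a sheaf of operators on
functions. It then depends on no lifting of the morphism, and both categories
become full subcategories of a third one. We also recover the commutation with
inverse images, duals and Frobenius.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\V$ be a complete discrete valuation ring of mixed characteristic $(0,p)$.
Consider a separated smooth formal $\V$-scheme $\PP$ and a divisor $T$ of its
special fibre $P$. Berthelot proved that direct image under specialization,
$\sp_*$, turns isocrystals on $P\setminus T$ overconvergent along $T$ into
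coherent $\D^\dagger_\PP({}^\dagger T)_\Q$-modules \cite[4.4]{Be1}. Caro's
theorem \cite[2.5.10]{Ca09} extends this to a smooth closed subscheme
$X\subset P$, liftable or not, on which $T$ induces a divisor. It gives a
canonical fully faithful functor $\sp_+$ from isocrystals on $X\setminus T$
overconvergent along $T\cap X$ to coherent
$\D^\dagger_\PP({}^\dagger T)_\Q$-modules supported on $X$, and it describes
the essential image. Our purpose is to give a simpler proof.

When $X\hookrightarrow P$ lifts, the statement follows at once from two theorems
of Berthelot (\ref{kashiwara} and \ref{berthelot} below). The problem is to pass
from this local case to the global one. Caro lifts the members of an open cover
of $X$, their double and triple intersections, and all the maps between them.
The lifted diagrams do not commute. He therefore needs isomorphisms between the
inverse images under different liftings, a comparison with their rigid
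analogues on strict neighbourhoods, and a compatible system of base change maps
for direct images. His later account \cite[\S\S4--6]{Ca19} makes the adjunction
maps explicit and still proceeds by gluing data. Global descriptions have been
found by Abe and Lazda \cite{AL} and by Lazda \cite{La}. Their comparison
theorems concern objects of Frobenius type and rest on the theory of
overholonomic modules, which comes after Caro's theorem.

The paper is arranged as follows.

In the first part, we let the transfer bimodule of a morphism $f$ act on
functions. By Taylor's formula, the resulting sheaf of operators depends only on
the reduction of $f$. The bimodules attached to two liftings are thus
\emph{equal}, and there are no comparison isomorphisms to keep track of.

In the second part, we prove the theorem (\ref{main}). A module supported on $X$
can now be evaluated on an abstract lifting of an open subset of $X$, without
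embedding that lifting in $\PP$. So can an isocrystal. In both cases an
automorphism of the lifting acts through its Taylor series. This one property
places the two categories inside a common one, where it remains to compare their
images. The proof uses neither base change nor relative duality. Its
non-elementary inputs are the two theorems of Berthelot, which \cite{Ca09} also
takes as known.

In the third part, which is not needed for the theorem, we show that $\sp_+$
commutes with inverse images, Frobenius and duality. For duality we start, as
\cite{Ca09} does, from the isomorphisms known in the liftable case. They glue
because two embeddings of a lifting of $X$ differ locally by an \emph{inner}
automorphism of the ring of differential operators. This replaces sections 1, 3
and 4.2 of \cite{Ca09}. The full faithfulness theorems of Kedlaya and Tsuzuki,
used there for Frobenius structures, are no longer needed.

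The method owes its main idea to Arabia and Mebkhout \cite{AM}. Working with
weakly complete liftings, they observed that an automorphism which reduces to
the identity is a differential operator, introduced special modules, and built
transfer modules for morphisms that do not lift. Proposition \ref{operators},
Definition \ref{special} and Lemma \ref{rigidity} adapt this to Berthelot's
rings with a divisor, and are proved here directly. What we add is the
application to Caro's theorem and to its compatibilities.

\section*{Notations}

We write $\pi$ for a uniformizer of $\V$, $k$ for the residue field and $K$ for
the fraction field. Formal schemes are smooth and separated over $\V$, and the
special fibre of $\ZZ$ is $Z$. Its dimension is $d_Z$, and
$d_{Z'/Z}=d_{Z'}-d_Z$. Arguing on connected components, we treat dimensions as
constant.

Each $\ZZ$ comes with a divisor $T_Z$ of $Z$, and we put
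\[
\tO_\ZZ=\cO_\ZZ({}^\dagger T_Z)_\Q,\qquad
\tD_\ZZ=\D^\dagger_\ZZ({}^\dagger T_Z)_\Q
\]
(see \cite[4.2]{Be1}). Morphisms $f_0\colon Z'\to Z$ are required to satisfy
$f_0^{-1}(T_Z)\subset T_{Z'}$ as sets. \emph{Off the divisor} means on
$\ZZ\setminus T_Z$. Let $\cO^\circ_\ZZ$ be the direct image on $\ZZ$ of
$\cO_{\ZZ\setminus T_Z,\Q}$. The restriction $\tO_\ZZ\to\cO^\circ_\ZZ$ is
injective \cite[4.3.10]{Be1}.

The data $\PP$, $T$, $X$ are those of the introduction. We put
$Y=X\setminus T$ and $r=d_P-d_X$. The category of isocrystals on $Y$
overconvergent along $T\cap X$ is $\Isoc(Y,X/K)$. The category of coherent
$\tD_\PP$-modules supported on $X$ is $\Coh(X,\PP,T)$.

\section*{Convention}

Pull-back of functions by $f$ is written $f^\sharp$. Sheaf-theoretic inverse
images are omitted from tensor products. We use freely the following
consequences of smoothness. A smooth affine $k$-scheme lifts, and so does a
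morphism between the special fibres of affine formal schemes. A lifting of an
isomorphism, or of a closed immersion, is again one. If $\ZZ$ has coordinates
$t_1,\dots,t_d$, then lifting $f_0\colon Z'\to Z$ to $\ZZ'\to\ZZ$ amounts to
lifting the functions $f_0^\sharp t_i$.

\section{Transfer bimodules as sheaves of operators}

\subsection{Action on functions}

\begin{vide}\label{series}
Let $f\colon\ZZ'\to\ZZ$ be a morphism. Its transfer bimodule is
\[
\tD_f=\varinjlim_m\bigl(\hB^{(m)}_{\ZZ'}(T_{Z'})\,
\widehat\otimes_{\cO_{\ZZ'}}f^*\D^{(m)}_\ZZ\bigr)_\Q .
\]
For a coherent $\tD_\ZZ$-module $\M$ one has
$f^!\M=\tD_f\Lot_{\tD_\ZZ}\M[d_{Z'/Z}]$ (see \cite[4.3]{Be3} and
\cite[1.1]{Ca06}).

Suppose that $\ZZ$ and $\ZZ'$ are affine, that $\ZZ$ has coordinates
$t_1,\dots,t_d$, and that $T_{Z'}$ is cut out by the reduction of a function
$h$. By \cite[2.4.3 and 4.3]{Be1}, the sections of $\tD_f$ are the series
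$\sum c_{\uk}\otimes\partial^{[\uk]}$ for which there exist $\lambda,\eta<1$
and $C$ such that
\begin{equation}\label{growth}
\text{each $c_{\uk}$ is analytic on $\{|h|\ge\lambda\}\subset\ZZ'_K$
and bounded there by $C\eta^{|\uk|}$.}
\end{equation}
\end{vide}

\begin{vide}
Let $\varphi$ be a local section of $\cO_\ZZ$ off the divisor. Evaluation at
$\varphi$ is a $\D^{(m)}_\ZZ$-linear map $\D^{(m)}_\ZZ\to\cO_\ZZ$. It pulls
back to a $\D^{(m)}_{\ZZ'}$-linear map $f^*\D^{(m)}_\ZZ\to\cO_{\ZZ'}$. After
completion and passage to the limit we obtain
\begin{equation}\label{action}
\tD_f\longrightarrow
\mathcal{H}om_{\mathbb Z}(f_0^{-1}\cO^\circ_\ZZ,\cO^\circ_{\ZZ'}),\qquad
\sum c_{\uk}\otimes\partial^{[\uk]}\longmapsto
\sum c_{\uk}\,f^\sharp\partial^{[\uk]} .
\end{equation}
By construction, \eqref{action} turns the two module structures, and the
transitivity maps $\tD_g\otimes\tD_f\to\tD_{fg}$, into composition of
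operators.
\end{vide}

\subsection{Independence of the lifting}

\begin{prop}\label{operators}
The map \eqref{action} is injective, and its image depends only on $f_0$.
\end{prop}

\begin{proof}
We may work in the situation of \ref{series}. The operator
$\sum c_{\uk}f^\sharp\partial^{[\uk]}$ sends $t^{\uk}$ to $c_{\uk}$ plus a
linear combination of the $c_{\ul}$ with $|\ul|<|\uk|$. By induction it
determines the $c_{\uk}$, which proves injectivity.

Let $f'$ be another lifting of $f_0$, and put
$\delta_i=f'^\sharp t_i-f^\sharp t_i\in\pi\cO_{\ZZ'}$. Then
\begin{equation}\label{taylor}
f'^\sharp=\sum_{\uk}\delta^{\uk}f^\sharp\partial^{[\uk]} .
\end{equation}
Indeed, by the Leibniz rule the right side is a ring homomorphism lifting
$f_0^\sharp$, and it agrees with $f'^\sharp$ on $\V$ and on the $t_i$. It
follows that
\begin{equation}\label{rewrite}
\sum_{\ul}c_{\ul}\,f'^\sharp\partial^{[\ul]}
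=\sum_{\uk}\Bigl(\sum_{\ul\le\uk}\binom{\uk}{\ul}c_{\ul}\,
\delta^{\uk-\ul}\Bigr)f^\sharp\partial^{[\uk]} .
\end{equation}
If the $c_{\ul}$ satisfy \eqref{growth}, then so do the new coefficients, with
$\max(\eta,|\pi|)$ in place of $\eta$. So the image of $\tD_{f'}$ lies in that
of $\tD_f$, and the two are equal by symmetry.
\end{proof}

\begin{vide}\label{transfer}
Given $\ZZ'$, $\ZZ$ and $f_0\colon Z'\to Z$, let $\tD_{\ZZ'\to\ZZ}$ be the
sheaf of operators which lie locally in the image of \eqref{action}. It is a
bimodule, equal to $\tD_f$ wherever a lifting $f$ exists, and it contains
$f^\sharp$ for every local lifting $f$. These sheaves are stable under
composition of operators. Taking $f_0=\mathrm{id}$, we see that if an
automorphism $g$ of $\ZZ$ reduces to the identity, then $g^\sharp$ is a unit of
$\tD_\ZZ$.
\end{vide}

\section{The functor $\sp_+$ in the smooth case}

\subsection{Special modules}

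A \emph{chart} is a smooth formal lifting $\X$ of an open subset of $X$, with
the divisor induced by $T$. No map to $\PP$ is chosen. Isomorphisms of charts
are required to reduce to the identity. Any two charts are isomorphic near each
of their common points.

\begin{defi}[after \cite{AM}]\label{special}
A \emph{special module} $\FF_\bullet$ on $X$ consists of a $\tD_\X$-module
$\FF_\X$ for each chart $\X$, and an isomorphism of abelian sheaves
$g^*\colon\FF_\X\to\FF_{\X'}$ for each isomorphism of charts
$g\colon\X'\to\X$. These data must be compatible with restriction to open
subsets and satisfy:
\begin{enumerate}
\item[(a)] $(gg')^*=g'^*g^*$;
\item[(b)] $g^*(Qx)=\bigl(g^\sharp Q(g^\sharp)^{-1}\bigr)\,g^*x$ for
$Q\in\tD_\X$ and $x\in\FF_\X$;
\item[(c)] if $\X'=\X$, then $g^*$ is multiplication by $g^\sharp\in\tD_\X$.
\end{enumerate}
A morphism is a family of linear maps commuting with restrictions and with the
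$g^*$. We call $\FF_\bullet$ \emph{smooth} if each $\FF_\X$ is coherent over
both $\tD_\X$ and $\tO_\X$. By (b), it is enough to check this on a family of
charts covering $X$.
\end{defi}

\begin{lemm}\label{rigidity}
If $\X$ lifts the whole of $X$, then
$\Hom(\FF_\bullet,\G_\bullet)\to\Hom_{\tD_\X}(\FF_\X,\G_\X)$ is bijective.
\end{lemm}

\begin{proof}
Let $\phi\colon\FF_\X\to\G_\X$ be linear. Any chart $\X'$ locally admits an
isomorphism $g$ onto an open subset of $\X$, and an extension of $\phi$ must be
given there by $g^*\phi\,(g^*)^{-1}$. This map is linear by (b). It does not
depend on $g$: two choices differ by a local automorphism of $\X$, whose action
commutes with $\phi$ by (c). These local maps therefore glue, and by (a) they
form a morphism.
\end{proof}

\subsection{Evaluation on charts: formal case}

We use the Berthelot--Kashiwara theorem \cite[5.3.3]{Be3}. A proof with a
divisor is written out in \cite[A.8]{Ca16}.

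\begin{theo}[Berthelot]\label{kashiwara}
Suppose that $X\hookrightarrow P$ lifts to $u\colon\X\hookrightarrow\PP$. Then
$u^!$ and $u_+$ are quasi-inverse equivalences between $\Coh(X,\PP,T)$ and the
category of coherent $\tD_\X$-modules. On these categories they have cohomology
only in degree $0$.
\end{theo}

\begin{vide}\label{formal}
For $\M\in\Coh(X,\PP,T)$ and a chart $\X$, put
\[
\M_\X=\mathcal{T}or_r^{\tD_\PP}(\tD_{\X\to\PP},\M).
\]
By \ref{transfer}, $\M_\X=u^!\M$ for every local lifting $u\colon\X\to\PP$ of
the inclusion. If $g\colon\X'\to\X$ is an isomorphism of charts, then
$Q\mapsto g^\sharp Q$ is an isomorphism of right $\tD_\PP$-modules
$\tD_{\X\to\PP}\to\tD_{\X'\to\PP}$. Let $g^*\colon\M_\X\to\M_{\X'}$ be the
induced map. Since $g^*$ and the action of $\tD_\X$ both come from composition
on the left, (a), (b) and (c) hold. Thus $\M_\bullet$ is a special module.
\end{vide}

\subsection{Evaluation on charts: rigid case}

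For the definition of overconvergent isocrystals, see \cite[2.2--2.3]{Brig} or
\cite[Ch.~7]{LS}. They and their morphisms glue over open covers of $X$. On a
chart $\X$, an isocrystal $E$ is realized by a coherent
$j^\dagger\cO_{\X_K}$-module with an overconvergent connection. Let $E_\X$ be
the direct image of this module under $\sp\colon\X_K\to\X$. The next theorem is
\cite[4.1.4, 4.4.2, 4.4.5, 4.4.12]{Be1}, together with Berthelot's description
of the image recorded in \cite[2.2.12]{Ca06}.

\begin{theo}[Berthelot]\label{berthelot}
Suppose that $\X$ lifts $X$. Then $E_\X$ is locally projective of finite type
over $\tO_\X$. Its connection extends to an action of $\tD_\X$, given off the
divisor by the convergent series
$(\sum c_{\uk}\partial^{[\uk]})e=\sum c_{\uk}\,\partial^{[\uk]}e$. The functor
$E\mapsto E_\X$ is an equivalence from $\Isoc(Y,X/K)$ to the category of
$\tD_\X$-modules which are coherent over both $\tD_\X$ and $\tO_\X$.
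\end{theo}

By local projectivity, \emph{an equality between sections of $E_\X$ can be
checked off the divisor}.

\begin{vide}\label{rigid}
Let $a\colon\X'\to\X$ lift a morphism $a_0$. By the definition of an isocrystal
there is a horizontal map $a^*\colon a_0^{-1}E_\X\to(a_0^*E)_{\X'}$, transitive
in $a$, which becomes an isomorphism after extension of scalars to
$\tO_{\X'}$. Let $b$ be another lifting of $a_0$, and put
$\delta_i=b^\sharp t_i-a^\sharp t_i$ for local coordinates $t_i$ on $\X$. The
pair $(a,b)$ maps $\X'_K$ to the tube of the diagonal, where the stratification
of $E$ is given, off the divisor, by its Taylor series. Pulling this series
back gives
\begin{equation}\label{taylorE}
b^*e=\sum_{\uk}\delta^{\uk}\,a^*(\partial^{[\uk]}e)
\qquad\text{off the divisor.}
\end{equation}

The $E_\X$, with the maps $g^*$ for isomorphisms of charts, form a special
module $E_\bullet$. Indeed, (a) is transitivity. Condition (b) holds because a
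horizontal map is $\tD$-linear by \ref{berthelot}. For (c), compare
\eqref{taylorE} and \eqref{taylor} for the two liftings $\mathrm{id}$ and $g$.
This gives $g^*e=g^\sharp\cdot e$ off the divisor, hence everywhere.
\end{vide}

\subsection{Construction of $\sp_+$}

\begin{theo}[Caro]\label{main}
For each $E\in\Isoc(Y,X/K)$ there is an object $\sp_+E$ of $\Coh(X,\PP,T)$ with
an isomorphism $(\sp_+E)_\bullet\riso E_\bullet$, and this pair is unique up to
a unique isomorphism. The resulting functor
\[
\sp_+=\sp_{X\hookrightarrow\PP,T,+}\colon
\Isoc(Y,X/K)\longrightarrow\Coh(X,\PP,T)
\]
is fully faithful. For $\M\in\Coh(X,\PP,T)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\M$ lies in the essential image of $\sp_+$.
\item[(ii)] For every open $\PP'\subset\PP$ and every lifting
$v\colon\X'\hookrightarrow\PP'$ of $X\cap P'\hookrightarrow P'$, the module
$v^!(\M|_{\PP'})$ is $\tO_{\X'}$-coherent.
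\item[(iii)] The same holds for every affine open $\PP'$.
\end{enumerate}
\end{theo}

\begin{proof}
Consider the functors $E\mapsto E_\bullet$ and $\M\mapsto\M_\bullet$. We claim
that each is fully faithful and has every smooth special module in its
essential image.

Suppose first that $\PP$ is affine, and choose a lifting
$u\colon\X\hookrightarrow\PP$. Evaluation at $\X$ is fully faithful by
\ref{rigidity}. Its composites with our two functors are $E\mapsto E_\X$ and
$u^!$. The claim follows from \ref{berthelot} and \ref{kashiwara}.

In general, morphisms in all three categories form sheaves, so both functors
are fully faithful over every open subset of $\PP$. Let $\FF_\bullet$ be smooth,
and take either functor. Over the members of an affine cover of $\PP$, choose
preimages of $\FF_\bullet$, with isomorphisms $\iota_\alpha$ from their images
to $\FF_\bullet$. By full faithfulness the maps $\iota_\alpha^{-1}\iota_\beta$
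come from unique isomorphisms between the preimages, and these satisfy the
cocycle condition. So the preimages glue, which proves the claim.

Each $E_\bullet$ is smooth by \ref{berthelot}. The claim therefore gives the
existence, uniqueness and full faithfulness of $\sp_+$. It also shows that (i)
holds if and only if $\M_\bullet$ is smooth. Finally,
$v^!(\M|_{\PP'})=\M_{\X'}$ is always $\tD_{\X'}$-coherent by \ref{kashiwara}.
Hence smoothness implies (ii), which implies (iii). Conversely (iii) implies
smoothness, because the charts occurring in (iii) cover $X$.
\end{proof}

\begin{rema}
The characterization of $\sp_+$ involves only $X\hookrightarrow\PP$ and $T$. By
uniqueness, $\sp_+$ commutes with restriction to open subsets of $\PP$, and
$\sp_+E=u_+E_\X$ when there is a lifting $u$. It is the functor of \cite{Ca09}.
Indeed, the isomorphisms $\tau$ used there are induced by \eqref{rewrite}, so
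the gluing data attached there to $\M$ and to $E$ are given by the maps $g^*$
of $\M_\bullet$ and $E_\bullet$.
\end{rema}

\section{Compatibility of $\sp_+$ with cohomological operations}

\subsection{Inverse images, restrictions and Frobenius}

\begin{vide}\label{formalism}
To state the result we need the functors $f_0^!$ and $\RG_X$ on Berthelot's
category $\underrightarrow{LD}^{\mathrm b}_{\Q,\mathrm{qc}}$ of quasi-coherent
inductive systems \cite[4.2--4.4]{Be3}, \cite[2.2]{Ca04}. Passage to the limit
identifies its coherent objects with coherent complexes of $\tD$-modules. When
$f_0$ does not lift, $f_0^!$ is defined by gluing the local transfer bimodules
along their Taylor isomorphisms \cite[2.1.5--2.1.6]{Be2}, that is, along
\eqref{rewrite}. So for coherent $\M$, the limit of $f_0^!\M$ is
$\tD_{\ZZ'\to\ZZ}\Lot\M[d_{Z'/Z}]$.

We use three standard facts about \emph{lifted} morphisms (see the references
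above and \cite[5.3]{Ca16}). Here $u\colon\X\hookrightarrow\PP$ is a closed
immersion.
\begin{enumerate}
\item[(a)] The transitivity maps give $g^!f^!\simeq(fg)^!$.
\item[(b)] One has $\RG_X\simeq u_+u^!$, and $u^!\RG_X\to u^!$ is an
isomorphism.
\item[(c)] Theorem \ref{kashiwara} holds for coherent inductive systems. In
particular $\RG_X\M\simeq\M$ if $\M$ is coherent and supported on $X$.
\end{enumerate}
\end{vide}

For a fixed lifting, the next lemma is due to Noot-Huyghe \cite[1.5.3]{Hu}. We
recall the argument, as in \cite[2.4.1]{Ca09}, because we need its formula.

\begin{lemm}\label{pull}
Let $\X'$ and $\X$ lift the source and target of $a_0\colon X'\to X$. Then
$a_0^!E_\X$ is coherent, and there is a unique $\tD_{\X'}$-linear isomorphism
\[
\mu\colon\tD_{\X'\to\X}\Lot_{\tD_\X}E_\X\riso(a_0^*E)_{\X'}
\]
such that $\mu(a^\sharp\otimes e)=a^*e$ for every local lifting $a$.
\end{lemm}

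\begin{proof}
The $a^*e$ generate the target, which gives uniqueness. We may therefore work
locally and fix $a$. Berthelot's construction \cite[4.4]{Be1} represents $E_\X$
by a system of modules $L^{(m)}$ of level $m$, coherent over
$\hB^{(n_m)}_\X$ for suitable $n_m\ge m$. The $L^{(m)}_\Q$ are the projective
modules of sections of $E$ on a cofinal sequence of strict neighbourhoods. By
definition, $a^!E_\X[-d_{X'/X}]$ is the system of completed derived tensor
products of $\hB^{(n_m)}_{\X'}$ and $L^{(m)}$ over $\hB^{(n_m)}_\X$. Completion
has no effect, by coherence, and each higher Tor is killed by a power of $p$.
We thus get a system of the same kind for $a_0^*E$. It is coherent, and its
limit gives $\mu$.

At level $m$ and modulo $\pi^i$, the map $\mu$ is induced by the usual
identification $a^*\D^{(m)}\otimes_{\D^{(m)}}L^{(m)}=a^*L^{(m)}$. Hence, off
the divisor,
\[
\mu\Bigl(\bigl(\textstyle\sum c_{\uk}\,a^\sharp\partial^{[\uk]}\bigr)
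\otimes e\Bigr)=\sum c_{\uk}\,a^*(\partial^{[\uk]}e).
\]
By \eqref{taylor} and \eqref{taylorE}, $\mu(b^\sharp\otimes e)=b^*e$ for every
other lifting $b$.
\end{proof}

\begin{prop}\label{inverse}
Let $(X',\PP',T')$ be a second triple of the same kind as $(X,\PP,T)$. Let
$f_0\colon P'\to P$ satisfy $f_0^{-1}(T)\subset T'$ and induce
$a_0\colon X'\to X$. There is a canonical isomorphism, natural in $E$,
\[
\RG_{X'}f_0^!(\sp_+E)[-d_{X'/X}]\riso\sp_+(a_0^*E).
\]
\end{prop}

\begin{proof}
Put $\M=\sp_+E$, $E'=a_0^*E$ and $r'=d_{P'}-d_{X'}$. Let $\cN$ be the left
side. It comes with a map
$\nu\colon\cN\to\tD_{\PP'\to\PP}\Lot\M[r'-r]$. Take charts $\X'$ of $X'$ and
$\X$ of $X$ such that $a_0$ sends the first into the second. Then $\nu$ and
composition of operators give maps
\begin{equation}\label{chain}
\tD_{\X'\to\PP'}\Lot\cN[-r']\longrightarrow
\tD_{\X'\to\PP}\Lot\M[-r]\longleftarrow
\tD_{\X'\to\X}\Lot\M_\X\overset{\mu}{\longrightarrow}E'_{\X'}
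\end{equation}
whose definition uses no lifting of a morphism.

To study them locally, choose liftings $u\colon\X\to\PP$,
$u'\colon\X'\to\PP'$ and $a\colon\X'\to\X$. Choose also a lifting $f$ with
$fu'=ua$, by extending each $(ua)^\sharp t_i$ to a function on $\PP'$ which
lifts $f_0^\sharp t_i$. By \ref{formalism} and \ref{pull},
\[
\cN\simeq u'_+u'^!f^!\M[-d_{X'/X}]\simeq u'_+a^!u^!\M[-d_{X'/X}]
\simeq u'_+E'_{\X'} .
\]
Thus $\cN\in\Coh(X',\PP',T')$. Up to a shift, the first two arrows of
\eqref{chain} are the limits of
$u'^!\RG_{X'}f^!\M\to(fu')^!\M\leftarrow a^!u^!\M$, so they are isomorphisms.
We obtain $\cN_{\X'}\riso E'_{\X'}$.

Now let $g$ and $g'$ be isomorphisms of charts with targets $\X$ and $\X'$. Let
them act on the first two terms of \eqref{chain} by $Q\mapsto g'^\sharp Q$, and
on the third by
$Q\otimes x\mapsto g'^\sharp Q(g^\sharp)^{-1}\otimes g^*x$. These maps commute
with the first two arrows. Under $\mu$ the last one becomes $g'^*$, since
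$(g^{-1}ag')^*g^*e=g'^*a^*e$. So our isomorphism is independent of $\X$ and
commutes with $g'^*$. It defines $\cN_\bullet\riso E'_\bullet$, and \ref{main}
gives $\cN\riso\sp_+E'$.
\end{proof}

Whenever Frobenius occurs, we fix a lifting $\sigma\colon\V\to\V$ of a power of
the Frobenius of $k$, and write $F^*$ for the corresponding inverse image.

\begin{coro}\label{frobenius}
\leavevmode
\begin{enumerate}
\item[(i)] Let $T'\supset T$ be a divisor which also induces a divisor on $X$,
and let $j\colon X\setminus T'\hookrightarrow X$. Then
$({}^\dagger T')\,\sp_+E\simeq\sp_+(j^\dagger E)$.
\item[(ii)] One has $F^*\sp_+E\simeq\sp_+F^*E$. The functor $\sp_+$ identifies
$F$-isocrystals with the objects of $\Coh(X,\PP,T)$ which satisfy
\ref{main}(ii) and are equipped with a Frobenius structure.
\item[(iii)] The isomorphisms of \ref{inverse} and of (i) commute with
Frobenius.
\end{enumerate}
\end{coro}

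\begin{proof}
For (i), take $f_0=\mathrm{id}$ in \ref{inverse}. For (ii), take $f_0=F$; the
proofs of \ref{operators}, \ref{pull} and \ref{inverse} apply equally to
morphisms lying over $\sigma$. In both cases $f_0^!\sp_+E$ is coherent (for $F$,
see \cite[4.2.4]{Be2}) and supported on $X$, so $\RG_X$ can be dropped. The
rest of (ii) follows from \ref{main}.

The rule \eqref{chain}, which assigns to $\nu$ a map
$\cN_\bullet\to(a_0^*E)_\bullet$, is compatible with composition of morphisms
$f_0$. This is because composition of operators is associative and
$(ab)^*=b^*a^*$. Apply this to the two sides of $f_0F=Ff_0$. Since $\nu$
commutes with Frobenius, we get (iii).
\end{proof}

\subsection{The dual functor}

\begin{vide}\label{localdual}
On a formal scheme $\ZZ$, put
$\DD\M=\mathbb{R}\mathcal{H}om_{\tD_\ZZ}(\M,\tD_\ZZ)
\otimes_{\cO_\ZZ}\omega_\ZZ^{-1}[d_Z]$.
Suppose that a lifting $u\colon\X\hookrightarrow\PP$ is given, and let
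$\E=E_\X$. The following canonical isomorphisms are known.
\begin{enumerate}
\item[(a)] Relative duality $u_+\DD\simeq\DD u_+$ on coherent modules
\cite{Vi04}, \cite[1.2.7]{Ca06}. With \ref{kashiwara}, it gives
$\DD u^!\M\simeq u^!\DD\M$ for $\M\in\Coh(X,\PP,T)$. These commute with
Frobenius \cite{Ca09b}.
\item[(b)] An isomorphism
$\theta_\E\colon\DD(\tO_\X)\otimes_{\tO_\X}\E^\vee\riso\DD\E$ which commutes
with Frobenius \cite{Ca05}. Here $\E^\vee=(E^\vee)_\X$ is the $\tO_\X$-linear
dual. The Spencer resolution gives $\tO_\X\simeq\DD(\tO_\X)$, and hence
$\E^\vee\simeq\DD\E$ \cite[2.2.12]{Ca05}. No compatibility with Frobenius is
claimed for these last two.
\end{enumerate}
Let $\M=\sp_+E$. Applying (a) and (b) locally shows that $\DD\M$ lies in
$\Coh(X,\PP,T)$. For each local lifting $u$, they give an isomorphism
\[
\alpha_u\colon(\M_\X)^\vee\riso(\DD\M)_\X .
\]
It is built from $(\X,\PP,T,u,\M)$ without further choices. It is therefore
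preserved by isomorphisms of such data (transport of structure).
\end{vide}

To handle the factor $\omega_\PP^{-1}$ we need the change of variables formula
below, a form of Lagrange inversion. In coordinates, let $Q\mapsto{}^tQ$ be the
anti-automorphism of $\tD_\PP$ which fixes functions and sends
$\partial^{[\uk]}$ to $(-1)^{|\uk|}\partial^{[\uk]}$.

\begin{lemm}\label{jacobian}
Let $h$ be the automorphism of $\PP$ which reduces to the identity, sends $t_1$
to $t_1+\delta$ with $\delta\in\pi\cO_\PP$, and fixes the other coordinates.
Put $\gamma=h^\sharp$ and $J=1+\partial_1(\delta)$. Then
${}^t\gamma=\gamma^{-1}J^{-1}$.
\end{lemm}

\begin{proof}
For a function $\varphi$ we have $\gamma\varphi=h^\sharp(\varphi)\gamma$, and
so $\varphi\,{}^t\gamma={}^t\gamma\,h^\sharp(\varphi)$. Hence
${}^t\gamma J\gamma$ commutes with functions, and is multiplication by its
value at $1$. Since $\gamma=\sum_n\delta^n\partial_1^{[n]}$, this value is
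\[
\sum_{n\ge0}(-1)^n\partial_1^{[n]}\bigl(\delta^n+\delta^n\partial_1(\delta)\bigr)
=\sum_{n\ge0}(-1)^n\bigl(\partial_1^{[n]}(\delta^n)
+\partial_1^{[n+1]}(\delta^{n+1})\bigr)=1.\qedhere
\]
\end{proof}

\begin{prop}\label{dual}
There is a canonical isomorphism $\sp_+(E^\vee)\riso\DD\,\sp_+E$, natural in
$E$.
\end{prop}

\begin{proof}
Let $\M=\sp_+E$. If $g$ is an isomorphism of charts, transport of structure
gives $\alpha_{ug}\,g^*=g^*\alpha_u$. It is thus enough to show that, for a
fixed chart $\X$, the map $\alpha_u$ does not depend on $u$. The $\alpha_u$ then
define $(E^\vee)_\bullet\riso(\DD\M)_\bullet$, and \ref{main} applies.

Let $u$ and $u'$ be two liftings. We work locally, with coordinates on $\PP$.
Changing the images of the coordinates one at a time, we may assume that
$u^\sharp t_i=u'^\sharp t_i$ for $i\neq1$. Choose $\delta\in\pi\cO_\PP$ with
$u^\sharp\delta=u'^\sharp t_1-u^\sharp t_1$, and take $\gamma$ as in
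\ref{jacobian}. Then $u'^\sharp=u^\sharp\gamma$. The identity of $\cO_\X$, the
automorphism $\gamma$ of $\cO_\PP$ and multiplication by $\gamma$ on $\M$
therefore form an isomorphism
\[
(\X,\PP,T,u',\M)\riso(\X,\PP,T,u,\M).
\]
It carries $\alpha_{u'}$ to $\alpha_u$. We show that it induces the identity on
$\M_\X$ and on $(\DD\M)_\X$.

It acts on $\tD_\PP$ by $Q\mapsto\gamma Q\gamma^{-1}$, and on $\tD_{\X\to\PP}$
by $Q\mapsto Q\gamma^{-1}$. On a flat resolution of $\M$ we have
$Q\gamma^{-1}\otimes\gamma x=Q\otimes x$. So it induces the identity on
$\M_\X$. The same argument applies to $\DD\M$, once we know that the induced
map on $\DD\M$ is also multiplication by $\gamma$.

Write $\DD\M=\cN\otimes\omega_\PP^{-1}$, where
$\cN=\mathcal{E}xt^{d_P}_{\tD_\PP}(\M,\tD_\PP)$. A linear form $\phi$ on a term
of a free resolution of $\M$ is transported to
\[
x\longmapsto\gamma\,\phi(\gamma^{-1}x)\,\gamma^{-1}=\phi(x)\gamma^{-1}.
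\]
So the induced map on $\cN$ is $y\mapsto y\gamma^{-1}$. The form
$dt=dt_1\wedge\dots\wedge dt_d$ is sent to $J\,dt$. By \ref{jacobian}, the
section $y\otimes dt^{-1}$ of $\DD\M$ is therefore sent to
\[
y\,\gamma^{-1}J^{-1}\otimes dt^{-1}=y\;{}^t\gamma\otimes dt^{-1}
=\gamma\cdot(y\otimes dt^{-1}).
\]
The last equality is the rule for passing from right to left modules
\cite[1.2]{Be2}.
\end{proof}

With Frobenius structures the dual must be twisted. Put
$\cK=\RG_X\tO_\PP[r]$, and let $\dagot$ be the tensor product of quasi-coherent
systems over $\tO_\PP$. The twisted dual of \cite[4.3]{Ca09} is
\[
\DD^*\M=\DD\bigl(\DD(\cK)\dagot\M[-r]\bigr).
\]

\begin{coro}
For an $F$-isocrystal $E$ there is a canonical isomorphism
$\sp_+(E^\vee)\riso\DD^*\sp_+E$, natural in $E$ and compatible with Frobenius.
\end{coro}

\begin{proof}
Apply \ref{inverse} and \ref{frobenius} to $f_0=\mathrm{id}$ and the inclusion
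$X\subset P$. This shows that $\cK$ is the image under $\sp_+$ of the trivial
$F$-isocrystal. Forgetting Frobenius, \ref{dual} then gives
$\DD\cK\simeq\cK$. Moreover $\cK\dagot\M[-r]\simeq\RG_X\M\simeq\M$ for
$\M\in\Coh(X,\PP,T)$. We obtain a global isomorphism
\[
\rho\colon\DD(\cK)\dagot\sp_+(E^\vee)[-r]\riso\sp_+(E^\vee)\riso\DD\,\sp_+E .
\]
Whether $\rho$ commutes with Frobenius can be tested locally, after applying
the faithful functor $u^!$. This functor commutes with $\DD$ and turns
$(-\dagot-)[-r]$ into the tensor product on $\X$, compatibly with Frobenius. By
the construction of $\alpha_u$, it turns $\rho$ into
\[
\theta_\E\circ(\theta_{\tO_\X}^{-1}\otimes\mathrm{id})\colon
\DD(\tO_\X)\otimes\E^\vee\riso\DD\E ,
\]
since the two occurrences of the Spencer isomorphism cancel. This map commutes
with Frobenius by \ref{localdual}(b), so $\rho$ does too. It remains to replace
$E$ by $E^\vee$, apply $\DD$, and use biduality, which commutes with Frobenius
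\cite[II.3.5]{Vi00}.
\end{proof}

\begin{thebibliography}{Ber96b}

\bibitem[AL22]{AL}
T.~Abe and C.~Lazda, \emph{A comparison between compactly supported rigid and
$\D$-module cohomology}, arXiv:2208.10137.

\bibitem[AM10]{AM}
A.~Arabia and Z.~Mebkhout, \emph{Sur le topos infinit\'esimal $p$-adique d'un
sch\'ema lisse I}, Ann. Inst. Fourier \textbf{60} (2010), no.~6;
arXiv:1009.3108.

\bibitem[Ber96a]{Brig}
P.~Berthelot, \emph{Cohomologie rigide et cohomologie rigide \`a supports
propres. Premi\`ere partie}, Pr\'epublication IRMAR 96-03, Rennes, 1996.

\bibitem[Ber96b]{Be1}
P.~Berthelot, \emph{$\D$-modules arithm\'etiques I. Op\'erateurs
diff\'erentiels de niveau fini}, Ann. Sci. \'Ecole Norm. Sup. \textbf{29}
(1996).

\bibitem[Ber00]{Be2}
P.~Berthelot, \emph{$\D$-modules arithm\'etiques II. Descente par Frobenius},
M\'em. Soc. Math. Fr. \textbf{81} (2000).

\bibitem[Ber02]{Be3}
P.~Berthelot, \emph{Introduction \`a la th\'eorie arithm\'etique des
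$\D$-modules}, Ast\'erisque \textbf{279} (2002).

\bibitem[Car04]{Ca04}
D.~Caro, \emph{$\D$-modules arithm\'etiques surcoh\'erents. Application aux
fonctions $L$}, Ann. Inst. Fourier \textbf{54} (2004).

\bibitem[Car05]{Ca05}
D.~Caro, \emph{Comparaison des foncteurs duaux des isocristaux surconvergents},
Rend. Sem. Mat. Univ. Padova \textbf{114} (2005).

\bibitem[Car06]{Ca06}
D.~Caro, \emph{Fonctions $L$ associ\'ees aux $\D$-modules arithm\'etiques. Cas
des courbes}, Compos. Math. \textbf{142} (2006).

\bibitem[Car09a]{Ca09}
D.~Caro, \emph{$\D$-modules arithm\'etiques associ\'es aux isocristaux
surconvergents. Cas lisse}, Bull. Soc. Math. France \textbf{137} (2009).
Numbering as in arXiv:math/0510422.

\bibitem[Car09b]{Ca09b}
D.~Caro, \emph{Sur la compatibilit\'e \`a Frobenius de l'isomorphisme de
dualit\'e relative}, Rend. Sem. Mat. Univ. Padova \textbf{122} (2009);
arXiv:math/0509448.

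\bibitem[Car16]{Ca16}
D.~Caro, \emph{Syst\`emes inductifs coh\'erents de $\D$-modules arithm\'etiques
logarithmiques, stabilit\'e par op\'erations cohomologiques}, Doc. Math.
\textbf{21} (2016). Numbering as in arXiv:1207.0710.

\bibitem[Car19]{Ca19}
D.~Caro, \emph{Arithmetic $\D$-modules over algebraic varieties of
characteristic $p>0$}, arXiv:1909.08432.

\bibitem[Huy95]{Hu}
C.~Huyghe, \emph{Construction et \'etude de la transformation de Fourier des
$\D$-modules arithm\'etiques}, thesis, Universit\'e de Rennes~1, 1995.

\bibitem[Laz23]{La}
C.~Lazda, \emph{Rigidification of arithmetic $\D$-modules and an overconvergent
Riemann--Hilbert correspondence}, arXiv:2304.07181.

\bibitem[LS07]{LS}
B.~Le~Stum, \emph{Rigid cohomology}, Cambridge Tracts in Mathematics
\textbf{172}, Cambridge University Press, 2007.

\bibitem[Vir00]{Vi00}
A.~Virrion, \emph{Dualit\'e locale et holonomie pour les $\D$-modules
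arithm\'etiques}, Bull. Soc. Math. France \textbf{128} (2000).

\bibitem[Vir04]{Vi04}
A.~Virrion, \emph{Trace et dualit\'e relative pour les $\D$-modules
arithm\'etiques}, in: Geometric aspects of Dwork theory, de Gruyter, 2004.

\end{thebibliography}

\end{document}
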